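# A short proof of the Minsker–Wei bound for robust matrix U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minsker and Wei proved that a Huber-type modification of a matrix-valued U-statistic has sub-Gaussian deviations in operator norm under a second moment assumption. We give a one-page proof. A single use of the operator concavity of the logarithm separates the data from the unknown parameter, and the rest is a Chernoff bound and a convexity argument. The proof also removes the effective-rank hypothesis of the theorem and improves all of its constants.

## 1. The theorem

Let $\mathbb H^d$ be the space of Hermitian $d\times d$ matrices, with operator norm $\|\cdot\|$ and semidefinite order $\preceq$. Real functions act on $\mathbb H^d$ through the spectral theorem. Everything below holds verbatim for real symmetric matrices.

Let $X_1,\dots,X_n$ be i.i.d. random elements of a measurable space $\mathcal S$. Let $1\le m\le n$, and let $H:\mathcal S^m\to\mathbb H^d$ be measurable with $\mathbb E\|H(X_1,\dots,X_m)\|^2<\infty$. For an $m$-tuple $i=(i_1,\dots,i_m)$ of distinct indices, put $H_i=H(X_{i_1},\dots,X_{i_m})$. Write $\operatorname{avg}_i$ for the average over all such tuples. Set

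$$k=\lfloor n/m\rfloor,\qquad \mu=\mathbb EH_i,\qquad \Gamma=\mathbb E(H_i-\mu)^2 .$$

Let $\Psi$ be the even convex function with $\Psi(0)=0$ and derivative

$$\psi(x)=\begin{cases}x-x|x|/2,&|x|\le1,\\ \operatorname{sign}(x)/2,&|x|>1.\end{cases}$$

For $\theta>0$, the robust U-statistic of Minsker and Wei [8] is

$$\widehat U\in\operatorname*{argmin}_{U\in\mathbb H^d}\ \operatorname{avg}_i\operatorname{tr}\Psi\big(\theta(H_i-U)\big).\tag{1}$$

**Theorem 1.** *Let $0<t\le k/60$, let $\sigma>0$ satisfy $\sigma^2\ge\|\Gamma\|$, and take $\theta=\sigma^{-1}\sqrt{2t/k}$. With probability at least $1-2de^{-t}$, the minimum in (1) is attained and every minimizer satisfies*

$$\|\widehat U-\mu\|\le5\sqrt2\,\sigma\sqrt{t/k}.$$

### Previous results

The main theorem of [8], Theorem 3.1, concerns the same estimator with the same $\theta$. Its hypothesis involves the effective rank $r_H=\operatorname{tr}\Gamma/\|\Gamma\|\in[1,d]$.

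| | Hypothesis | Error bound | Failure probability |
|---|---|---|---|
| Minsker–Wei | $k\ge104\,r_H\,t$ | $23\,\sigma\sqrt{t/k}$ | $(4d+1)e^{-t}$ |
| Theorem 1 | $k\ge60\,t$ | $5\sqrt2\,\sigma\sqrt{t/k}$ | $2de^{-t}$ |

Thus Theorem 1 contains their theorem.

Deviation bounds of this kind go back to Catoni [3], who treated $d=m=1$. Minsker [6] introduced the matrix M-estimator for $m=1$ and analysed it for $n\gtrsim d^2$. For the covariance kernel and Huber's loss, Ke, Minsker, Ren, Sun and Zhou [5] adapted the result of [8]. Minsker and Wang [7] treated a penalized version, with $r_H$ in place of $d$ in the failure probability, a refinement not pursued here. Both [5] and [7] require $n$ to be at least of the order of an effective rank times $t$. The simplest earlier proof of the Minsker–Wei theorem that I know is the original one.

That proof starts gradient descent at $\mu$ and shows by a recursion that the iterates stay near $\mu$. To control the gradient uniformly over a ball, it splits the tuples according to the size of $\|H_i-\mu\|$ and uses four estimates:

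- a scalar Chernoff bound for the number of large terms, which is where $r_H$ enters;
- the operator Lipschitz property of $\psi$, for the contribution of those terms;
- the matrix Bernstein inequality, for the quadratic remainder of the small terms;
- a further matrix deviation bound, based on Lieb's concavity theorem, for the gradient at $\mu$.

### What is new

The new step is Lemma 2 below. It bounds $\psi(Z-V)$ by a function of $Z$ minus a function of $V$, with no commutativity assumption and no bound on $Z$. Uniformity in $V$ is then automatic. The proof needs no splitting, no operator Lipschitz estimate and no iteration, and it uses one concentration bound instead of three.

The other ingredients are known. The logarithmic envelope for $\psi$ is Catoni's idea [3], used for matrices in [6, 8]. Lemma 3 combines the Ahlswede–Winter argument [1] with Hoeffding's averaging over permutations [4]. Trapping the minimizer of a convex function inside a sphere is a standard device in M-estimation.

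### Textbook facts used

**(A)** The logarithm is operator monotone and operator concave. That is, if $P,Q$ are positive definite, $0\le p\le 1$ and $pP+(1-p)Q\preceq R$, then
$$p\log P+(1-p)\log Q\preceq\log R .$$

**(B)** If $\Psi$ is convex and $C^1$ with derivative $\psi$, then $A\mapsto\operatorname{tr}\Psi(A)$ is convex and differentiable on $\mathbb H^d$, with gradient $\psi(A)$.

**(C)** (Golden–Thompson [2, §IX.3].) For $A,B\in\mathbb H^d$, $\operatorname{tr}e^{A+B}\le\operatorname{tr}(e^Ae^B)$.

The short standard proofs of (A) and (B) are recalled in the appendix.

## 2. The proof

We first check the scalar inequality

$$\psi(x)\le\log(1+x+x^2)\qquad(x\in\mathbb R).\tag{2}$$

Both sides vanish at $0$. The derivative of the right side minus the left side has the sign of
$$1+2x-(1-|x|)_+(1+x+x^2).$$
This equals $2x+x^3$ on $[0,1]$, $-x^2(2+x)$ on $[-1,0]$, and $1+2x$ for $|x|>1$. In each case it has the sign of $x$, which proves (2).

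**Lemma 2 (separation).** *If $Z,V\in\mathbb H^d$ and $\|V\|<1/2$, then*

$$\psi(Z-V)\ \preceq\ 2\log\big(I+\tfrac12Z+Z^2\big)-\log\big(I+V-2V^2\big).$$

*Proof.* The matrices
$$P=I+(Z-V)+(Z-V)^2,\qquad Q=I+V-2V^2=(I+2V)(I-V)$$
are positive definite. Since $(Z-V)^2+(Z+V)^2=2Z^2+2V^2$,

$$\tfrac12(P+Q)=I+\tfrac12Z+Z^2-\tfrac12(Z+V)^2\ \preceq\ I+\tfrac12Z+Z^2 .$$

By (A), $\log P+\log Q\preceq2\log(I+\frac12Z+Z^2)$. Applying (2) to the eigenvalues of $Z-V$ gives $\psi(Z-V)\preceq\log P$. ∎

**Lemma 3 (Chernoff bound).** *Let $M_i=M(X_{i_1},\dots,X_{i_m})$, where $M$ is measurable with positive definite values. Suppose that $\mathbb EM_i\preceq(1+a)I$ for some $a\ge0$. Then, with probability at least $1-de^{-t}$,*

$$L:=\operatorname{avg}_i\log M_i\ \preceq\ (a+t/k)\,I .$$

*Proof.* Fix a permutation of $1,\dots,n$ and cut its first $km$ entries into $k$ consecutive $m$-tuples. The corresponding matrices $M^{(1)},\dots,M^{(k)}$ are independent. Put $S_j=\sum_{l\le j}\log M^{(l)}$, with $S_0=0$. By (C) and independence,

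$$\mathbb E\operatorname{tr}e^{S_j}\le\mathbb E\operatorname{tr}\big(e^{S_{j-1}}M^{(j)}\big)\le(1+a)\,\mathbb E\operatorname{tr}e^{S_{j-1}} .$$

Hence $\mathbb Ee^{\lambda_{\max}(S_k)}\le\mathbb E\operatorname{tr}e^{S_k}\le de^{ka}$.

The average of $S_k$ over all permutations is $kL$, and $S\mapsto e^{\lambda_{\max}(S)}$ is convex. Therefore $\mathbb Ee^{k\lambda_{\max}(L)}\le de^{ka}$, and Markov's inequality finishes the proof. ∎

**Proof of Theorem 1.** Put
$$\varepsilon=t/k\le1/60,\qquad r=10\varepsilon<1/2,\qquad Z_i=\theta(H_i-\mu).$$
Then $\mathbb EZ_i=0$ and $\mathbb EZ_i^2\preceq2\varepsilon I$. In the variable $V=\theta(U-\mu)$, the objective in (1) is the convex function

$$F(V)=\operatorname{avg}_i\operatorname{tr}\Psi(Z_i-V).$$

By Lemma 3 with $a=2\varepsilon$, with probability at least $1-2de^{-t}$ we have

$$\operatorname{avg}_i\log\big(I\pm\tfrac12Z_i+Z_i^2\big)\preceq3\varepsilon I\quad\text{for both signs.}\tag{3}$$

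Assume (3), and let $V$ be any minimizer of $F$ over the compact ball $\{\|V\|\le r\}$. We claim that $\|V\|<r$.

Suppose instead that $\|V\|=r$. Changing the signs of $V$ and of all the $Z_i$ preserves both (3) and the minimization problem, because $\Psi$ is even. So we may assume that $Vv=rv$ for a unit vector $v$. The matrix $V-svv^*$ stays in the ball for $0\le s\le r$. By minimality, (B), Lemma 2 and (3),

$$0\le\frac{d}{ds}F(V-svv^*)\Big|_{s=0}=\operatorname{avg}_i\,v^*\psi(Z_i-V)v\le6\varepsilon-\log(1+r-2r^2).\tag{4}$$

But the right side is negative, since $\varepsilon<1/59$ gives

$$e^{6\varepsilon}\le1+6\varepsilon+36\varepsilon^2<1+10\varepsilon-200\varepsilon^2=1+r-2r^2 .$$

This contradiction proves the claim.

Thus $F>F(V)$ everywhere on the sphere of radius $r$. By convexity along rays from $V$, also $F>F(V)$ everywhere outside the ball. So $V$ is a global minimizer, and all global minimizers lie in the ball. In the original variable,

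$$\|\widehat U-\mu\|\le r/\theta=5\sqrt2\,\sigma\sqrt{t/k}.\qquad∎$$

## 3. Complements

Nothing in this section is needed for Theorem 1.

### Other losses and Catoni's constant

Using unequal weights in Lemma 2 improves the leading constant.

**Theorem 4.** *In (1), let $\Psi$ be any even convex $C^1$ function whose derivative satisfies $\psi(x)\le\log(1+x+cx^2)$ on $\mathbb R$, where $1/2\le c\le1$. Let $\sigma^2\ge\|\Gamma\|$ and $\theta,t>0$, and suppose that*
$$b:=c\theta^2\sigma^2+t/k\le1/100 .$$
*With probability at least $1-2de^{-t}$, the minimum is attained and every minimizer satisfies*
$$\|\widehat U-\mu\|\le(1+5\sqrt b)\,b/\theta .$$

*Proof.* Put $r=(1+5\sqrt b)\,b$, $q=\sqrt r$ and $p=1-q$. Then $q\le\frac54\sqrt b\le\frac18$. Define
$$N(x)=1+\frac pq\Big(x-\frac{cx^2}q\Big).$$
For $|x|\le r$ we have $N(x)\ge1-q-q^2>0$.

The identity $Z^2/p+V^2/q-(Z-V)^2=(qZ+pV)^2/(pq)$ gives

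$$p\big(I+(Z-V)+c(Z-V)^2\big)+qN(V)\preceq I+pZ+cZ^2 .$$

So, for $\|V\|\le r$, fact (A) yields

$$p\,\psi(Z-V)\preceq\log(I+pZ+cZ^2)-q\log N(V).$$

Let $Z_i=\theta(H_i-\mu)$ as before. By Lemma 3, with probability at least $1-2de^{-t}$,
$$\operatorname{avg}_i\log(I\pm pZ_i+cZ_i^2)\preceq bI\quad\text{for both signs.}$$
The proof of Theorem 1 now applies, with the right side of (4) replaced by $(b-q\log N(r))/p$. It remains to check that this is negative.

We have $N(r)=1+u$, where $u=q(1-q)(1-cq)$ lies in $[q-2q^2,\,q]$. Since $\log(1+u)\ge u-u^2/2$ and $0<\sqrt b\le1/10$,

$$q\log N(r)\ge r\big(1-\tfrac52q\big)\ge b\,(1+5\sqrt b)\big(1-\tfrac{25}8\sqrt b\big)>b.\qquad∎$$

The hypothesis holds with $c=1$ for the Minsker–Wei loss. It also holds with $c=1$ for Huber's loss, $\psi(x)=\operatorname{sign}(x)\min(|x|,1)$.

It holds with $c=1/2$ for Catoni's function $\psi(x)=\operatorname{sign}(x)\log(1+|x|+x^2/2)$. In that case, taking $\theta=\sigma^{-1}\sqrt{2t/k}$ and $k\ge200t$ gives

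$$\|\widehat U-\mu\|\le\big(1+5\sqrt{2t/k}\big)\,\sigma\sqrt{2t/k}$$

with probability at least $1-2de^{-t}$. The matrix M-estimator therefore has the same leading constant $\sqrt2$ as Catoni's scalar estimator [3].

### A bound on $t/k$ is needed

Remark 3.1 of [8] states, without a detailed proof, that $r_H$ in the hypothesis may be replaced by $\operatorname{tr}\Gamma/\sigma^2$. Theorem 1 contains this variant whenever $k\ge60t$. That condition follows from the variant's hypothesis if $\sigma^2\le\operatorname{tr}\Gamma$.

The variant cannot hold with $t/k$ unrestricted. Take $d=1$, $n=m=2$ and a symmetric kernel, so that $k=1$ and $\widehat U=H(X_1,X_2)$. With $\sigma^2=104\,t\,\Gamma$, it would give

$$\mathbb P\big(|H(X_1,X_2)-\mu|>23\sqrt{104\,\Gamma}\;t\big)\le5e^{-t}\qquad\text{for all }t\ge1 .$$

This fails for square-integrable kernels with polynomial tails.

## Appendix: proofs of (A) and (B)

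**(A)** For a vector $v$ and a positive definite $P$,
$$v^*P^{-1}v=\max_w\,\big(2\operatorname{Re}w^*v-w^*Pw\big).$$
This is a maximum of affine nonincreasing functions of $P$, so it is convex and nonincreasing in $P$. The formula
$$\log P=\int_0^\infty\big((1+s)^{-1}I-(P+sI)^{-1}\big)\,ds$$
then shows that $v^*(\log P)v$ is concave and nondecreasing in $P$.

**(B)** Let $A,B$ have orthonormal eigenbases $(a_j),(b_l)$ with eigenvalues $(\alpha_j),(\beta_l)$. Then

$$\operatorname{tr}\big[\Psi(B)-\Psi(A)-\psi(A)(B-A)\big]=\sum_{j,l}|a_j^*b_l|^2\big[\Psi(\beta_l)-\Psi(\alpha_j)-\psi(\alpha_j)(\beta_l-\alpha_j)\big]\ge0 .$$

This is Klein's inequality. It shows that $\operatorname{tr}\Psi$ has a supporting affine function at every point, and so is convex. Exchanging $A$ and $B$ shows that the left side is at most $\operatorname{tr}[(\psi(B)-\psi(A))(B-A)]$. By continuity of $\psi$, this is $o(\|B-A\|)$ as $B\to A$. Hence the gradient at $A$ is $\psi(A)$.

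## References

[1] R. Ahlswede and A. Winter, Strong converse for identification via quantum channels. *IEEE Trans. Inform. Theory* 48 (2002), 569–579.

[2] R. Bhatia, *Matrix Analysis*. Springer, 1997.

[3] O. Catoni, Challenging the empirical mean and empirical variance: a deviation study. *Ann. Inst. Henri Poincaré Probab. Stat.* 48 (2012), 1148–1185.

[4] W. Hoeffding, Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963), 13–30.

[5] Y. Ke, S. Minsker, Z. Ren, Q. Sun and W.-X. Zhou, User-friendly covariance estimation for heavy-tailed distributions. *Statist. Sci.* 34 (2019), 454–471. arXiv:1811.01520.

[6] S. Minsker, Sub-Gaussian estimators of the mean of a random matrix with heavy-tailed entries. *Ann. Statist.* 46 (2018), 2871–2903. arXiv:1605.07129.

[7] S. Minsker and L. Wang, Robust estimation of covariance matrices: adversarial contamination and beyond. *Statist. Sinica* 34 (2024), 1565–1583. arXiv:2203.02880.

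[8] S. Minsker and X. Wei, Robust modifications of U-statistics and applications to covariance estimation problems. *Bernoulli* 26 (2020), 694–727. arXiv:1801.05565. Numbering follows the arXiv version.
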